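\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\maj}{\sqsubseteq^{\mathtt{maj}}}
\newcommand{\smy}{\sqsubseteq^{\mathtt{min}}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\refl}{\mathcal{R}}
\newcommand{\fastf}{\mathscr{F}}
\newcommand{\dc}{{\downarrow}}

\begin{document}

\title{Controlled bad sequences over finite sets of $\nn^d$:\\ a short proof through antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Balasubramanian's bounds on the length of controlled bad sequences over finite subsets of $\nn^d$, for both the majoring and the minoring ordering. The main step is the tight upper bound for the majoring ordering. We obtain it by tracking the minimal points outside the downward closure of each set. These points form an antichain, and this turns a bad sequence directly into a descending sequence of ordinals. The explicit bounds in the Cichon hierarchy are recovered with slightly smaller constants.
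\end{abstract}

\section{Introduction}

A sequence $x_0,x_1,\dots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\le x_j$. In a well-quasi order (wqo) all bad sequences are finite, and many verification algorithms terminate for this reason. To bound their running time, one assumes that $x_i$ has size at most $g^i(n)$ and asks how long such a sequence can be. The answer, as a function of $n$, is called the \emph{length function}.

Balasubramanian \cite{Bala} studied this function for two orderings on the finite subsets of $\nn^d$, the majoring and the minoring ordering, and derived complexity bounds for several classes of tree automata.

\medskip\noindent\textbf{Our contributions:} We give a new proof of the main results of \cite{Bala}. For $d\ge2$ and $k\ge1$ they read as follows.
\begin{itemize}
\item If $g$ is primitive recursive, the length function for $k$-tuples of sets is eventually bounded by a function in $\fastf_{\omega^{d-1}\cdot k}$ under the majoring ordering, and by one in $\fastf_{\omega^{d-1}\cdot 2^dk}$ under the minoring ordering (Theorem~\ref{thm:classup}).
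\item For a suitable polynomial $g$ and $k=1$, neither length function belongs to $\fastf_\beta$ for any $\beta<\omega^{d-1}$ (Theorem~\ref{thm:classlow}). So the level $\omega^{d-1}$ is exact for the majoring ordering.
\end{itemize}
We also prove the explicit inequalities behind these statements, for all $d\ge 1$ and in the generality of \cite{Bala} (Theorems~\ref{thm:low}, \ref{thm:maj} and~\ref{thm:min}). The only results we import concern ordinals and subrecursive functions, and all of them are also used in \cite{Bala}.

\medskip\noindent\textbf{Related work:} Abriola, Figueira and Senno \cite{AFS} proved the upper bound $\fastf_{\omega^d}$ for the majoring ordering. The tight bound of \cite{Bala} follows the method of Schmitz and Schnoebelen \cite{SS}. It reflects the residuals of a wqo into an algebra of canonical wqos, mirrors this by a derivative operator on ordinals, estimates the coefficients of derivatives, and compares the resulting recursion with the Cichon hierarchy. We need neither the residuals nor the derivatives.

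The corresponding maximal order types were computed by Altman and Weiermann \cite{AW}, using an inequality of Abriola et al.\ \cite{Powersets}. Their upper bound arguments are short, but they do not track norms and so do not bound length functions. Pelupessy \cite{Pel} bounds bad sequences of monomial ideals by appealing to known bounds for the adjacent Ramsey theorem.

\medskip\noindent\textbf{Our techniques:} If $Y$ does not majorise $X$, then some point of $\dc X$ lies outside $\dc Y$. Take a \emph{minimal} such point. It is then a minimal point of the complement of $\dc Y$, so the witnesses that $Y$ collects against the earlier sets of a bad sequence form an antichain. Antichains of $\nn^d$ can be ranked by ordinals $\beta\le\omega^{d-1}$. We keep a finite list of candidate antichains, and show that the sum of the corresponding powers $\omega^\beta$ drops at each step. This is the whole reason for the ordinal $\omega^{\omega^{d-1}}$. We have not seen the bound derived in this way before.

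Several ingredients are borrowed. Branching on a witness and summing $\omega$-powers over the branches is a classical device from Ramsey theory and termination proofs \cite{KS,DM}; a branching on omitted points also drives the order type bound in \cite{Powersets,AW}. Lemma~\ref{lem:cover} adapts the usual decomposition for Dickson's lemma \cite{FFSS}. That antichains of $\nn^d$ cost one level less than bad sequences was exploited by Schmitz \cite{Lossy}. Splitting a complement according to subsets of coordinates appears in \cite{Bala,AW}, and Lemma~\ref{lem:min} is a truncated version which needs no finiteness proof. The encoding in Lemma~\ref{lem:low} is essentially that of \cite{Bala}, where the idea is credited to Abriola, Schmitz and Schnoebelen. We only add an end marker, so that it serves both orderings.

\medskip\noindent\textit{Outline of the paper:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:low} proves both lower bounds. Sections~\ref{sec:maj} and~\ref{sec:min} prove the upper bounds, and Section~\ref{sec:class} places them in the fast-growing hierarchy.

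\section{Preliminaries}\label{sec:prelim}

We order $\nn^d$ coordinatewise, and write $\dc X$ for the set of points lying below some point of $X$. Cartesian products are ordered componentwise. In a disjoint sum, elements of different summands are incomparable.

\begin{definition}[Majoring and minoring orderings]
Let $d\ge1$. For finite $X,Y\subseteq\nn^d$, put
\[
X\maj Y\iff\forall x\in X\ \exists y\in Y:\ x\le y,\qquad
X\smy Y\iff\forall y\in Y\ \exists x\in X:\ x\le y.
\]
We denote the two quasi-orders by $\Maj_d$ and $\Min_d$. Let $\|X\|$ be the largest coordinate occurring in $X$, with $\|\emptyset\|=0$. The \emph{norm} $|X|$ is the maximum of $\|X\|$ and the cardinality of $X$. Both measures extend to tuples by taking the maximum (which is $0$ for the empty tuple), and to disjoint sums summand by summand.
\end{definition}

\subsection*{Controlled sequences}

A \emph{control function} is a strictly increasing map $g:\nn\to\nn$; in particular $g(x)\ge x$. A sequence $x_0,x_1,\dots$ is \emph{$(g,n)$-controlled} if $x_i$ has norm at most $g^i(n)$ for all $i$. We write $L_{A,g}(n)$ for the supremum of the lengths of $(g,n)$-controlled bad sequences over $A$. We write $L^*_{A,g}(n)$ for the same quantity with $\|\cdot\|$ in place of $|\cdot|$. Clearly $L_{A,g}\le L^*_{A,g}$, and our upper bounds will hold for $L^*$.

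\subsection*{Ordinals and the Cichon hierarchy}

All ordinals are below $\epsilon_0$. If $\alpha=\omega^{\beta_1}c_1+\dots+\omega^{\beta_s}c_s$ with $\beta_1>\dots>\beta_s$ and $0<c_i<\omega$, its norm is
\[N\alpha=\max\{c_1,\dots,c_s,N\beta_1,\dots,N\beta_s\},\]
and $N0=0$. The natural sum $\oplus$ adds the coefficients of equal powers of $\omega$. Fundamental sequences and predecessors are given, for limit $\lambda$, by
\begin{gather*}
(\delta+\omega^{\beta+1})(x)=\delta+\omega^\beta(x+1),\qquad(\delta+\omega^\lambda)(x)=\delta+\omega^{\lambda(x)},\\
P_x(\alpha+1)=\alpha,\qquad P_x(\lambda)=P_x(\lambda(x)).
\end{gather*}
The Cichon hierarchy of $h$ is defined by $h_0(x)=0$ and $h_\alpha(x)=1+h_{P_x(\alpha)}(h(x))$ for $\alpha>0$.

\begin{theorem}[Schmitz {\cite[Theorem 3.3]{Ordinals}}]\label{thm:ord}
Let $h$ be a control function. Every $(h,x)$-controlled strictly descending sequence of ordinals below $\alpha$ has length at most $h_\alpha(x)$. If $x\ge N\alpha$, this length is attained.
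\end{theorem}

In \cite{Bala} this theorem is used only for the lower bound. We also use its first assertion for the upper bound, so we recall the proof of that part.

\begin{proof}[Proof of the first assertion]
We show by induction on the limit ordinal $\lambda=\delta+\omega^\beta$ that $\gamma<\lambda$ and $N\gamma\le x$ imply $\gamma<\lambda(x)$. This is clear if $\gamma\le\delta$. Otherwise $\gamma<\delta+\omega^\eta(x+1)$ for some $\eta<\beta$ with $N\eta\le x$. This suffices if $\beta$ is a successor, and if $\beta$ is a limit then $\eta<\beta(x)$ by induction.

Consequently $\gamma<\alpha$ and $N\gamma\le x$ imply $\gamma\le P_x(\alpha)$. Deleting the first term of the given sequence therefore leaves an $(h,h(x))$-controlled sequence below $P_x(\alpha)$, and we conclude by induction on the length.
\end{proof}

\section{Lower bound for both orderings}\label{sec:low}

One encoding of ordinals by sets works for both orderings.

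\begin{lemma}\label{lem:low}
There is a map $\refl$ from the ordinals below $\omega^{\omega^{d-1}}$ to the finite subsets of $\nn^d$ such that $|\refl(\gamma)|\le(N\gamma+1)^d$, and such that $\gamma>\zeta$ rules out both $\refl(\gamma)\maj\refl(\zeta)$ and $\refl(\gamma)\smy\refl(\zeta)$.
\end{lemma}

\begin{proof}
For $d=1$ take $\refl(\gamma)=\{\gamma\}$. Let $d\ge2$. For $b<\omega^{d-1}$, let $v(b)\in\nn^{d-1}$ be its vector of coefficients, so that $v(b)\le v(b')$ implies $b\le b'$. Given $\gamma=\omega^{\beta_0}+\dots+\omega^{\beta_{l-1}}$ with nonincreasing exponents, put $b_i=\beta_i+1$ for $i<l$ and $b_l=0$, and define
\[\refl(\gamma)=\{(i,v(b_i)):0\le i\le l\}.\]

Suppose $\gamma>\zeta$, and let $(b'_j)$ be the list belonging to $\zeta$. At the first index $i$ where the lists differ we have $b_i>b'_i$. The point $(i,v(b_i))$ is below no point of $\refl(\zeta)$, because $j\ge i$ gives $b'_j\le b'_i<b_i$. The point $(i,v(b'_i))$ is above no point of $\refl(\gamma)$, because $j\le i$ gives $b_j\ge b_i>b'_i$.

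Finally let $x=N\gamma$. There are at most $(x+1)^{d-1}$ distinct exponents, each occurring at most $x$ times. Hence $l+1\le(x+1)^d$, and all coordinates are at most $\max(l,x+1)$.
\end{proof}

\begin{theorem}\label{thm:low}
Let $A$ be $\Maj_d$ or $\Min_d$, and let $\alpha=\omega^{\omega^{d-1}}$. Let $g,q$ be control functions with $q(x)\ge(x+1)^d$ for $x\ge1$. Then for all $n\ge N\alpha$,
\[g_\alpha(n)\le L_{A,q\circ g}(q(n)).\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:ord} gives a $(g,n)$-controlled descending sequence below $\alpha$ of length $g_\alpha(n)$. Its image under $\refl$ is bad. The term of index $i$ has norm at most $q(g^i(n))$, which is at most $(q\circ g)^i(q(n))$ by induction on $i$.
\end{proof}

The choices $q(x)=x(x+1)^d$ and $q(x)=d(x(x+1)^d+1)$ give the lower bounds on the two length functions in Theorems 3.2 and 5.2 of \cite{Bala}.

\section{Upper bound for majoring ordering}\label{sec:maj}

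As in \cite{Bala}, we treat all finite sums of finite products of the orders $\Maj_d$. To such an order we attach an ordinal:
\[
A=\sum_a\prod_t\Maj_{d_{a,t}},\qquad o(A)=\bigoplus_a\omega^{\beta_a},\quad\text{where }\ \beta_a=\bigoplus_t\omega^{d_{a,t}-1}.
\]
For instance, $o(\Maj_d^k)=\omega^{\omega^{d-1}\cdot k}$.

We view an element of a product $\prod_t\Maj_{d_t}$ as a finite subset $X$ of the disjoint sum $Q=\sum_t\nn^{d_t}$. Then $X\le Y$ means $\dc X\subseteq\dc Y$. For $S\subseteq Q$, let $S^\perp$ be the set of points of $Q$ incomparable with every point of $S$.

\subsection*{Ranking antichains}

\begin{definition}
A \emph{flat} of dimension $e\ge1$ is a subset of one summand of $Q$ obtained by fixing the values of all but $e$ coordinates. An ordinal $\beta=\bigoplus_{e\ge1}\omega^{e-1}c_e<\omega^\omega$ \emph{covers} a set $U\subseteq Q$ if $U$ is contained in a union of flats, of which at most $c_e$ have dimension $e$, for each $e$.
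\end{definition}

Thus $\bigoplus_t\omega^{d_t-1}$ covers $Q$.

\begin{lemma}\label{lem:cover}
Let $\beta$ cover $U$, let $K\ge N\beta$, and let $n\ge1$. To each $p\in U$ with all coordinates at most $n$, we can assign an ordinal $\beta_p<\beta$ so that:
\begin{enumerate}
\item $\beta_p$ covers $U\cap\{p\}^\perp$;
\item $N\beta_p\le3Kn$, and no ordinal is assigned to more than $2Kn$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a family of flats witnessing that $\beta$ covers $U$. For each $p$, choose a flat $E\ni p$ in the family. Let $e$ be its dimension, and let $p_1,\dots,p_e$ be the coordinates of $p$ in the free directions of $E$. Obtain $\beta_p$ from $\beta$ by
\[
\text{lowering $c_e$ by $1$, and raising $c_r$ by $p_1+\dots+p_{r+1}$ for each $1\le r<e$.}
\]
Then $\beta_p<\beta$.

(1) If $e=1$, then $E$ is a chain. It misses $\{p\}^\perp$ and can be discarded. If $e\ge2$, every point of $E\cap\{p\}^\perp$ is smaller than $p$ in some free coordinate. So $E$ can be replaced by $p_1+\dots+p_e$ flats of dimension $e-1$, which is the amount added to $c_{e-1}$.

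(2) Since $\omega^{e-1}$ occurs in $\beta$, we have $K\ge1$ and $e\le K+1$. Hence $N\beta_p\le K+(K+1)n\le3Kn$. Comparing $\beta_p$ with $\beta$ reveals $e$, as $c_e$ is the only coefficient that went down. It also reveals the sums $p_1+\dots+p_{r+1}$ for $1\le r<e$. Given $\beta_p$, the point $p$ is therefore determined by $E$ and $p_1$. This leaves at most $c_e(n+1)\le2Kn$ possibilities.
\end{proof}

\subsection*{From bad sequences to descending ordinals}

Call the minimal points of $Q\setminus\dc Y$ the \emph{corners} of $Y$. They form an antichain disjoint from $\dc Y$. Moreover,
\begin{equation}\label{eq:corner}
\text{if $X\not\le Y$, then $\dc X$ contains a corner of $Y$.}
\end{equation}
Indeed, any minimal point of $\dc X\setminus\dc Y$ is a corner of $Y$, since $\dc X$ is downward closed.

\begin{lemma}\label{lem:descent}
Let $X_0,\dots,X_{\ell-1}$ be a bad sequence over $A$, and let $n_i\ge\max(1,\|X_i\|)$. Then there are ordinals
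\[
o(A)=\gamma_0>\gamma_1>\dots>\gamma_\ell\qquad\text{with}\qquad N\gamma_{i+1}\le3n_i\cdot N\gamma_i\quad(i<\ell).
\]
\end{lemma}

\begin{proof}
Suppose first that $A=\prod_t\Maj_{d_t}$ is a single product.

\smallskip\noindent\emph{First step: the lists.}
We construct finite lists $W_0,\dots,W_\ell$ of pairs $(S,\beta)$, where $S\subseteq Q$ and $\beta$ covers $S^\perp$. Say that $(S,\beta)$ \emph{fits} $Y$ if every point of $S$ is a corner of $Y$. The invariant is:
\[\text{for every $j$ with $i\le j<\ell$, some pair in $W_i$ fits $X_j$.}\]
Let $W_0$ consist of the single pair $(\emptyset,\bigoplus_t\omega^{d_t-1})$. Given $W_i$ with $i<\ell$, choose a pair $(S,\beta)$ in it that fits $X_i$. To get $W_{i+1}$, replace this pair by the pairs
\[(S\cup\{p\},\ \beta_p)\qquad\text{for } p\in S^\perp\cap\dc X_i,\]
where $\beta_p$ comes from Lemma~\ref{lem:cover} with $U=S^\perp$ and $n=n_i$. By part (1) of that lemma, $\beta_p$ covers $(S\cup\{p\})^\perp$.

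To check the invariant, it is enough to consider $j>i$ such that the removed pair fits $X_j$. By \eqref{eq:corner}, some $p\in\dc X_i$ is a corner of $X_j$. The points of $S$ are corners of $X_i$, so they lie outside $\dc X_i$ and differ from $p$. They are also corners of $X_j$, so they are incomparable with $p$. Hence $(S\cup\{p\},\beta_p)$ belongs to $W_{i+1}$, and it fits $X_j$.

\smallskip\noindent\emph{Second step: the ordinals.}
Put
\[\gamma_i=\bigoplus_{(S,\beta)\in W_i}\omega^\beta.\]
Then $\gamma_0=o(A)$. Each update replaces one term $\omega^\beta$ by finitely many smaller powers of $\omega$, so $\gamma_{i+1}<\gamma_i$. Let $K=N\gamma_i$, so that $K\ge N\beta$. By part (2) of Lemma~\ref{lem:cover}, the new exponents have norm at most $3Kn_i$, and each coefficient grows by at most $2Kn_i$. Thus $N\gamma_{i+1}\le3Kn_i$.

\smallskip
If $A$ is a sum of products, keep one list for each summand, and at step $i$ update only the list of the summand containing $X_i$. Let $\gamma_i$ be the natural sum over the pairs of all the lists. The second step applies unchanged.
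\end{proof}

\begin{example}
Let $A=\Maj_2$ and $X_0=\{(1,0)\}$, so that $\gamma_0=\omega^\omega$. A later set either has the corner $(0,0)$ and is empty, or has the corner $(1,0)$ and lies on the vertical axis. These two cases receive the exponents $0$ and $1$, and $\gamma_1=\omega+1$.
\end{example}

\begin{theorem}\label{thm:maj}
Let $A$ be a finite sum of finite products of the orders $\Maj_d$. Let $K,n\ge1$ with $K\ge N(o(A))$, and let $g,h$ be control functions with $h(x)\ge3x\cdot g(x)$ for all $x$. Then for every $m\ge3Kn$,
\[L_{A,g}(n)\le L^*_{A,g}(n)\le h_{o(A)}(m).\]
\end{theorem}

\begin{proof}
Take a bad sequence of length $\ell$ with $\|X_i\|\le n_i:=g^i(n)$, and apply Lemma~\ref{lem:descent}. Put $m_i=h^i(m)$. We claim that $m_i\ge n_i$ and $m_i\ge N\gamma_{i+1}$ for all $i<\ell$. For $i=0$ this follows from $m\ge3Kn$. If it holds for $i$, then
\[m_{i+1}\ge3m_i\cdot g(m_i)\ge3m_i\cdot n_{i+1},\]
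and the right-hand side is at least $n_{i+1}$ and at least $N\gamma_{i+2}$. So $\gamma_1>\dots>\gamma_\ell$ is an $(h,m)$-controlled sequence below $o(A)$, and Theorem~\ref{thm:ord} gives $\ell\le h_{o(A)}(m)$.
\end{proof}

Taking $h(x)=4x\cdot g(x)$ and $m=4Kn$ gives the bound on $L_{A,g}$ in Theorem 4.5 of \cite{Bala}. In particular,
\[L_{\Maj_d,g}(n)\le h_{\omega^{\omega^{d-1}}}(4dn).\]

\section{Upper bound for minoring ordering}\label{sec:min}

We reduce $\Min_d$ to a product of $2^d$ copies of $\Maj_d$. For a finite $X\subseteq\nn^d$ and $I\subseteq\{1,\dots,d\}$, define
\[
X_I=\bigl\{u\in\{0,\dots,\|X\|\}^d:\ \text{for every $x\in X$ there is $r\in I$ with $u_r<x_r$}\bigr\}.
\]
By definition $X_I$ is finite and $\|X_I\|\le\|X\|$.

\begin{lemma}\label{lem:min}
If $X_I\maj Y_I$ for all $I$, then $X\smy Y$.
\end{lemma}

\begin{proof}
Suppose that some $y\in Y$ is above no point of $X$. Let $n=\|X\|$ and $I=\{r:y_r<n\}$, and define $u$ by $u_r=\min(y_r,n)$. Every $x\in X$ has a coordinate $r$ with $y_r<x_r\le n$. For this coordinate, $r\in I$ and $u_r<x_r$. Hence $u\in X_I$, and so $u\le v$ for some $v\in Y_I$. Since $y\in Y$, there is $r\in I$ with $v_r<y_r=u_r$, a contradiction.
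\end{proof}

\begin{theorem}\label{thm:min}
Let $k,n\ge1$ and $\alpha=\omega^{\omega^{d-1}\cdot2^dk}$. Let $g,h$ be control functions with $h(x)\ge3x\cdot g(x)$ for all $x$. Then for every $m\ge3\cdot2^dkn$,
\[L_{\Min_d^k,g}(n)\le L^*_{\Min_d^k,g}(n)\le h_\alpha(m).\]
\end{theorem}

\begin{proof}
Apply $X\mapsto(X_I)_I$ in each of the $k$ components. This does not increase $\|\cdot\|$, and by Lemma~\ref{lem:min} it sends bad sequences over $\Min_d^k$ to bad sequences over $A=\Maj_d^{2^dk}$. Since $o(A)=\alpha$ and $N\alpha=2^dk$, Theorem~\ref{thm:maj} applies.
\end{proof}

Theorem 6.3 of \cite{Bala} is the case $h(x)=4kx(g(x)+1)^d$ and $m=3\cdot2^dk\cdot g(n)^{2d}$.

\section{Complexity classification}\label{sec:class}

Let $H(x)=x+1$. The fast-growing functions are $F_0=H$, $F_{\beta+1}(x)=F_\beta^{x+1}(x)$ and $F_\lambda(x)=F_{\lambda(x)}(x)$. We write $\fastf_\beta$ for the closure of $F_\beta$, constants, addition and projections under composition and limited recursion. These classes increase with $\beta$, and $\fastf_2$ contains all polynomials.

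We use three standard facts, for $\omega\le\beta<\omega^\omega$; see \cite[Section 5 and Appendix C]{SS} and \cite[Section 2]{Beyond}.
\begin{enumerate}
\item[(F1)] $H_{\omega^\beta}(n)=F_\beta(n)-n$.
\item[(F2)] If $\beta'<\beta$, no function in $\fastf_{\beta'}$ eventually bounds $F_\beta$.
\item[(F3)] If $h$ is a primitive recursive control function with $h(x)>x$ for all $x$, then $h_{\omega^\beta}$ is eventually bounded by a function in $\fastf_\beta$.
\end{enumerate}

Fix $d\ge2$. (For $d=1$ the explicit bounds above still hold, but the level of the length function of a product depends on $g$.)

\begin{theorem}\label{thm:classlow}
Let $A$ be $\Maj_d$ or $\Min_d$, and let $g$ be a control function with $g(x)>x$ for all $x$. Let $q$ be a polynomial control function with $q(x)\ge(x+1)^d$ for $x\ge1$. Then
\[F_{\omega^{d-1}}(n)-n\le L_{A,q\circ g}(q(n))\qquad\text{for all } n\ge d-1,\]
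and $L_{A,q\circ g}\notin\fastf_\beta$ for every $\beta<\omega^{d-1}$.
\end{theorem}

\begin{proof}
A sequence controlled by $q\circ H$ is also controlled by $q\circ g$. So the inequality follows from Theorem~\ref{thm:low}, applied to $H$, and from (F1). If $L_{A,q\circ g}$ belonged to $\fastf_\beta$, where we may assume $\beta\ge2$, then so would $n\mapsto L_{A,q\circ g}(q(n))+n$. This contradicts (F2).
\end{proof}

\begin{theorem}\label{thm:classup}
Let $g$ be a primitive recursive control function and let $k\ge1$. Then $L_{\Maj_d^k,g}$ is eventually bounded by a function in $\fastf_{\omega^{d-1}\cdot k}$, and $L_{\Min_d^k,g}$ is eventually bounded by a function in $\fastf_{\omega^{d-1}\cdot2^dk}$.
\end{theorem}

\begin{proof}
Apply Theorems~\ref{thm:maj} and~\ref{thm:min} with $h(x)=3x\cdot g(x)+1$ and with $m$ a constant multiple of $n$. Then use (F3) and closure under composition.
\end{proof}

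\section{Conclusion}

The tight upper bound for the majoring ordering rests on two observations: the corners of a set form an antichain, and a line of $\nn^d$ meets an antichain at most once. The first places the rank of antichains in the exponent of $\omega$, and the second lowers that rank from $\omega^d$ to $\omega^{d-1}$. The applications to tree automata in \cite{Bala} use the length functions only through Theorem~\ref{thm:classup}, so they carry over as they stand. For the minoring ordering we have kept the levels stated in \cite{Bala}, and we do not claim that they are optimal.

\begin{thebibliography}{99}

\bibitem{AFS} S.~Abriola, S.~Figueira and G.~Senno. Linearizing well quasi-orders and bounding the length of bad sequences. \emph{Theoretical Computer Science} 603 (2015), 3--22.

\bibitem{Powersets} S.~Abriola, S.~Halfon, A.~Lopez, S.~Schmitz, Ph.~Schnoebelen and I.~Vialard. Measuring well-quasi-ordered finitary powersets. arXiv:2312.14587.

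\bibitem{AW} H.~Altman and A.~Weiermann. Maximum linearizations of lower sets in $\nn^m$ with application to monomial ideals. arXiv:1909.06719.

\bibitem{Bala} A.~R.~Balasubramanian. Complexity of controlled bad sequences over finite sets of $\nn^d$. In \emph{LICS 2020}. arXiv:1909.01667.

\bibitem{DM} N.~Dershowitz and Z.~Manna. Proving termination with multiset orderings. \emph{Communications of the ACM} 22 (1979), 465--476.

\bibitem{FFSS} D.~Figueira, S.~Figueira, S.~Schmitz and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. In \emph{LICS 2011}. arXiv:1007.2989.

\bibitem{KS} J.~Ketonen and R.~Solovay. Rapidly growing Ramsey functions. \emph{Annals of Mathematics} 113 (1981), 267--314.

\bibitem{Pel} F.~Pelupessy. Monomial ideals and independence of $\mathrm{I}\Sigma_2$. arXiv:1603.03509.

\bibitem{Ordinals} S.~Schmitz. Complexity bounds for ordinal-based termination. In \emph{RP 2014}. arXiv:1407.5896.

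\bibitem{Beyond} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Transactions on Computation Theory} 8(1) (2016), article 3.

\bibitem{Lossy} S.~Schmitz. The parametric complexity of lossy counter machines. In \emph{ICALP 2019}, LIPIcs 132, 129:1--129:15.

\bibitem{SS} S.~Schmitz and Ph.~Schnoebelen. Multiply-recursive upper bounds with Higman's Lemma. In \emph{ICALP 2011}, LNCS 6756, 441--452. Full version: arXiv:1103.4399.

\end{thebibliography}

\end{document}
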